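\documentclass[amssymb,amsmath,pra,onecolumn,floatfix]{revtex4}

\begin{document}
\title{Maximum transient gain in electromagnetically induced transparency:
optimal switching of the coupling field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the largest transient gain that any coupling-field waveform can
give to a weak continuous probe in a $\Lambda$ EIT medium. The optical and
two-photon coherences decay at rates $\Gamma$ and $\gamma$. For
$\gamma\leq\Gamma/2$ the limit is found in closed form at every optical depth
$D$, and it is approached by a single step from a weak to a strong coupling
field. In a thin sample the peak gain is
$\Gamma/[2\sqrt{\gamma(\Gamma-\gamma)}]$ times the resonant absorption, whereas
for resonant turn-on and for turn-off this factor cannot exceed one. In a thick
sample the peak intensity transmission grows as $D\Gamma/4\gamma$. We also solve
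the thin-sample problem with a limited Rabi frequency and with Doppler
broadening, and give close upper and lower bounds for a uniform coupling beam.
\end{abstract}

\maketitle

\section{\label{Intro}Introduction}

Electromagnetically induced transparency (EIT) allows a weak probe to be slowed,
stored and released by changing a coupling field \cite{Fleischhauer,Liu}. When
the change is sudden the probe transmission rings, and for a short time more
light can leave the medium than enters it. This transient gain needs no
population inversion. It matters for fast optical switching and for the rapid
read-out of stored light, and it is natural to ask how large it can be.

Transients after turn-on of the coupling field were calculated by Li and Xiao
\cite{LiXiao} and by Zhu \cite{Zhu}. Greentree {\it et al.} \cite{Greentree},
whose paper is our starting point, used Laplace transforms to solve resonant
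turn-on, and turn-off at arbitrary detunings, in an optically thin sample.
Coleman and Carr \cite{Coleman} later gave an analytical solution for a driven
open three-level system. Most recently MacRae and Kupchak \cite{MacRae} studied
the limits on transient gain by simulation. They found that propagation holds
the peak gain to values of order unity and that Doppler averaging suppresses it
further. None of these studies optimizes the waveform.

Transient gain has been observed in sodium \cite{Fry} and in laser-cooled
rubidium \cite{Echaniz,Greentree}. The peaks in Ref.~\cite{Greentree} were
$0.35$ times the resonant absorption. Switching the {\em probe} in a thick medium
gives flashes of up to four times the incident intensity \cite{Kwong}, and a
factor of nearly seven has been predicted for stacked precursors in EIT
\cite{Jeong}.

The mechanism that turns out to be optimal is familiar from light storage. A
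pulse read out with a stronger coupling field emerges brighter
\cite{Liu,Shakhmuratov}, and a fast $\pi$ pulse releases it superradiantly
\cite{Gorshkov,Rastogi}. The closest optimization theory is that of Gorshkov
{\it et al.} \cite{Gorshkov,GorshkovIV}, who maximized the storage and retrieval
efficiency for a spatially uniform coupling field. Graded coupling fields have
been used to improve retrieval from atomic chains \cite{Asenjo}. These works do
not give the highest instantaneous transmission of a continuous probe.

Here we find that quantity. The optimization runs over all variations of the
coupling amplitude and phase in time and along the sample, and it includes probe
propagation and two-photon dephasing. No adiabatic approximation is made. The
main result is Eq.~(\ref{eq:main}), for which we prove an upper bound and
construct a sequence that approaches it arbitrarily closely. For a thin sample we
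also find the exact optimum at a given peak Rabi frequency. It shows that the
turn-on of Ref.~\cite{Greentree} is the best possible waveform for a resonant
probe when dephasing is strong, and that it falls short by an unbounded factor
when dephasing is weak.

We work throughout to first order in the probe, with the atoms prepared in the
lower state of the probe transition. There is then no inversion on either the
one-photon or the two-photon transition. Gain obtained by first pumping the atoms
into the other ground state belongs to a different regime and is not covered.

Section~\ref{Theory} contains the model and the derivations.
Section~\ref{Requirements} lists what an experiment would need, and
Section~\ref{Results} compares the optimum with turn-on and turn-off. Conclusions
follow in Section~\ref{Conclusions}. Two estimates for uniform beams are proved
in the Appendix.

\section{\label{Theory}Transient gain in a $\Lambda$ system using a balance
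equation}

We use the level scheme of Ref.~\cite{Greentree}. The coupling field drives the
$|a\rangle-|c\rangle$ transition with Rabi frequency $\Omega_1$ and detuning
$\Delta_1$. The probe drives $|b\rangle-|c\rangle$ with incident Rabi frequency
$\Omega_2$ and detuning $\Delta_2$, and $\Delta_{21}=\Delta_2-\Delta_1$. The
optical coherence decays at rate $\Gamma$. The two-photon coherence decays at
rate $\gamma$, called $\Gamma_{ba}$ in Ref.~\cite{Greentree}. We assume
$0<\gamma<\Gamma$ and write
\[
\Gamma'=\Gamma-\gamma,\qquad \mu=\Gamma/\Gamma'.
\]

Let $z\in[0,1]$ be the fraction of the sample that the probe has crossed, $t$ the
retarded time, and $\Omega_2E(z,t)$ the local probe Rabi frequency. We scale the
coherences as $P=2i\Gamma\rho_{bc}/\Omega_2$ and $S=-2\Gamma\rho_{ba}/\Omega_2$.
To first order in $\Omega_2$, with $\rho_{bb}=1$, the density matrix equations
and the forward wave equation are
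\begin{subequations}\label{eq:MB}
\begin{align}
\partial_tP&=-(\Gamma+i\Delta_2)P-\tfrac12\Omega_1S+\Gamma E,\label{eq:P}\\
\partial_tS&=-(\gamma+i\Delta_{21})S+\tfrac12\Omega_1^*P,\label{eq:S}\\
\partial_zE&=-\tfrac12DP.\label{eq:E}
\end{align}
\end{subequations}
The resonant intensity transmission without coupling field is $e^{-D}$. We take
$E(0,t)=1$, and $P=S=0$ at an initial time $t_0$ that may lie arbitrarily far in
the past. The coupling field $\Omega_1(z,t)$ may be any bounded, piecewise
continuous, complex function. Its phase can represent any detuning or chirp.

We seek
\[
G=\sup|E(1,t)|^2,
\]
where the supremum runs over all coupling fields and all times. In a thin sample
one puts $E=1$ in Eq.~(\ref{eq:P}), and the transmission is
$1-D\,\mathrm{Re}P$. The scaled transmission of Ref.~\cite{Greentree} is then
\[
T=1-\mathrm{Re}P.
\]
Thus $T=0$ is full resonant absorption, and $T-1$ is the gain in units of that
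absorption.

The coupling field rotates the vector $\psi=(P,S)$ without changing its length.
Hence $n=|P|^2+|S|^2$ obeys a balance equation that contains neither $\Omega_1$
nor the detunings,
\begin{equation}
\partial_tn=-2\gamma n-2\Gamma'|P|^2+2\Gamma\,\mathrm{Re}(P^*E).
\label{eq:balance}
\end{equation}
The use of such a control-independent length is borrowed from
relaxation-optimized magnetic resonance \cite{Khaneja}. Integrating over $z$,
with $\|\psi\|^2=\int_0^1n\,dz$, gives
\begin{equation}
\frac{d}{dt}\|\psi\|^2\leq-2\gamma\|\psi\|^2
+\frac{2\Gamma}{D}\left[|E(0,t)|^2-|E(1,t)|^2\right].\label{eq:energy}
\end{equation}
The difference of two solutions with the same applied fields has zero input, so
its norm decays at least as fast as $e^{-\gamma t}$. Any steady state can
therefore be prepared as accurately as we wish by waiting.

We begin with a thin sample, where the method is simplest. We then derive the
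bound at arbitrary optical depth, show how to reach it, and finally restrict the
coupling beam to be uniform.

\subsection{\label{Thin}Thin sample with a limited Rabi frequency}

Put $E=1$ and $x=\mathrm{Re}P$. Equation~(\ref{eq:balance}) gives
\begin{equation}
\dot n\leq F(x,n)\equiv-2\gamma n-2\Gamma'x^2+2\Gamma x.\label{eq:F}
\end{equation}
Define
\begin{equation}
R=\begin{cases}\Gamma/\bigl(2\sqrt{\gamma\Gamma'}\bigr),&\gamma\leq\Gamma/2,\\
1,&\gamma\geq\Gamma/2.\end{cases}\label{eq:R}
\end{equation}
In the first case, maximizing over $x$ gives $F\leq2\gamma(R^2-n)$. In the
second, $2x\leq1+x^2$ and $x^2\leq n$ give $F\leq\Gamma(1-n)$. Since $n$ starts
from zero, $n<R^2$ at all finite times. Hence $T<1+R$ for every waveform and all
detunings.

Now let the probe be resonant and impose $|\Omega_1|\leq\Omega_m$, with
$\Omega_m>\Gamma'$. Equation~(\ref{eq:P}) gives a second inequality,
\begin{equation}
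\dot x\geq H(x,n)\equiv\Gamma(1-x)-\tfrac12\Omega_m\sqrt{n-x^2}.\label{eq:H}
\end{equation}

We compare every waveform with the following reference sequence. A resonant
{\em holding} field
\begin{equation}
\Omega_h=\begin{cases}2\sqrt{\gamma(\Gamma-2\gamma)},&\gamma\leq\Gamma/2,\\
0,&\gamma\geq\Gamma/2,\end{cases}\label{eq:holdthin}
\end{equation}
prepares the steady state $P_h=\min(\mu/2,1)$, $S_h=\Omega_hP_h/2\gamma$, for
which $n=R^2$. At $t=0$ the field is stepped to $\Omega_m$ with no change of
phase. The step is upward, because
$\Gamma'^2-4\gamma(\Gamma-2\gamma)=(\Gamma-3\gamma)^2\geq0$. The Laplace
transform of the resulting polarization $P_r(t)$ is
\[
\frac{(p+\gamma)(P_h+\Gamma/p)-\Omega_mS_h/2}{(p+\Gamma)(p+\gamma)+\Omega_m^2/4},
\]
so that
\begin{equation}
P_r(t)=P_\infty+e^{-(\Gamma+\gamma)t/2}
\left[A\cos\frac{ft}{2}+B\sin\frac{ft}{2}\right],\label{eq:Pr}
\end{equation}
where
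\[
f=\sqrt{\Omega_m^2-\Gamma'^2},\quad
P_\infty=\frac{4\Gamma\gamma}{4\Gamma\gamma+\Omega_m^2},\quad
A=P_h-P_\infty,\quad
B=\frac{(\Gamma+\gamma)A-(\Omega_m-\Omega_h)S_h}{f}.
\]
We have $\dot P_r(0)=-(\Omega_m-\Omega_h)S_h/2\leq0$, and
$\ddot P_r(0)=-\Omega_m^2/4$ if $S_h=0$. Thus $\dot P_r<0$ on $(0,t_1)$, where
$t_1$ is the time of the first minimum. We suppose that $\Omega_m$ is large
enough for the step to give some gain, that is, $x_1\equiv P_r(t_1)<0$. We now
show that no allowed waveform reaches $x<x_1$.

On $(0,t_1]$ we have $\dot P_r\leq0$ and $P_r<1$, so Eq.~(\ref{eq:P}) implies
$S_r>0$. The reference solution therefore satisfies Eqs.~(\ref{eq:F}) and
(\ref{eq:H}) with equality. Its squared length $n_r$ has $\dot n_r(0)=0$ and
\[
\ddot n_r+2\gamma\dot n_r=2(\Gamma-2\Gamma'P_r)\dot P_r<0\qquad(0<t<t_1).
\]
Hence $\dot n_r<0$ on $(0,t_1]$. We may then define $\xi(n)$ by
$\xi(n_r(t))=P_r(t)$ for $n_1\leq n<R^2$, where $n_1=n_r(t_1)$, and put
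$\xi(n)=x_1$ for $n\leq n_1$. This function is continuously differentiable for
$n<R^2$, and $\xi'\geq0$.

For an arbitrary waveform let $\delta=\xi(n)-x$. Initially $\delta=x_1<0$, and
\begin{equation}
\dot\delta\leq\xi'(n)F(x,n)-H(x,n).\label{eq:delta}
\end{equation}
Consider a time at which $\delta\geq0$. If $n\leq n_1$, then $\xi'=0$ and
$x\leq x_1<0$. It follows that $H(x,n)\geq H(x_1,n_1)=0$, and so
$\dot\delta\leq0$. If $n>n_1$, the right side of Eq.~(\ref{eq:delta}) vanishes at
$x=\xi(n)$. Moreover
\[
\left|\sqrt{n-x^2}-\sqrt{n-\xi^2}\right|\leq\frac{|x^2-\xi^2|}{\sqrt{n-\xi^2}}.
\]
On any finite time interval $n$ stays away from $R^2$, so $\xi'$ is bounded and
$\sqrt{n-\xi^2}=S_r$ is bounded away from zero. In both cases, therefore,
$\dot\delta\leq C\delta$ for some constant $C$. By Gronwall's inequality $\delta$
never becomes positive, and so $x\geq\xi(n)\geq x_1$.

The supremum of $T$ over all amplitude and phase modulations with
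$|\Omega_1|\leq\Omega_m$ is thus
\begin{equation}
T_{\max}=1-P_r(t_1).\label{eq:Tfinite}
\end{equation}
As $\Omega_m\to\infty$ the step becomes a pure rotation of $(P_h,S_h)$, and
$P_r(t_1)\to-R$. With unlimited Rabi frequency we obtain
\begin{equation}
T_{\max}=1+R.\label{eq:Tthin}
\end{equation}

\subsection{\label{Upper}Upper bound at arbitrary optical depth}

In a thick sample each slice changes the field seen by the slices behind it.
Under an arbitrary coupling field this change is time dependent and cannot be
found explicitly. We shall need only one weighted average of it.

Fix the observation time $t$ and define
\[
\langle g\rangle(z)=2\gamma\int_{t_0}^te^{-2\gamma(t-s)}g(z,s)\,ds .
\]
Integration of Eq.~(\ref{eq:balance}) gives
\begin{equation}
\gamma\,n(z,t)=\Gamma\,\mathrm{Re}\langle P^*E\rangle-\Gamma'\langle|P|^2\rangle .
\label{eq:nint}
\end{equation}
Let $\mathcal I(z)=\langle|E|^2\rangle$. Then $\mathcal I(0)<1$, and
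$\mathcal I(z)>0$ because $E$ is continuous and $E(z,t_0)=1$. Define a real
function $u(z)$ by $\mathrm{Re}\langle P^*E\rangle=\mu u\mathcal I$.
Equation~(\ref{eq:E}) now gives
\begin{equation}
\frac{d\mathcal I}{dz}=-\mu Du\,\mathcal I.\label{eq:I}
\end{equation}
The Cauchy-Schwarz inequality gives
$\langle|P|^2\rangle\geq\mu^2u^2\mathcal I$. Substituting in
Eq.~(\ref{eq:nint}), we find
\begin{equation}
n(z,t)\leq\mu^2\frac{\Gamma'}{\gamma}\,u(1-u)\,\mathcal I .\label{eq:nbound}
\end{equation}
In particular $0\leq u\leq1$. Since $E(1,t)=1-\frac12D\int_0^1P\,dz$ and
$|P|\leq\sqrt n$,
\begin{equation}
|E(1,t)-1|\leq\sqrt{\frac{\Gamma'}{\gamma}}\;\frac{\mu D}{2}
\int_0^1\sqrt{u(1-u)\mathcal I}\,dz.\label{eq:reduced}
\end{equation}
The whole history of the coupling field now enters through the single function
$u(z)$. Each slice would do best with $u=1/2$, but by Eq.~(\ref{eq:I}) a smaller
value leaves more light for the others.

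To bound the integral, define $w(z)\geq1$ and $V(z)$ by
\begin{equation}
w+\ln w=1+\mu D(1-z),\qquad V=\frac{w-1}{2\sqrt w}.\label{eq:w}
\end{equation}
Then $dw/dz=-\mu Dw/(1+w)$, $dV/dz=-\mu D/(4\sqrt w)$ and $V(1)=0$. Using
Eq.~(\ref{eq:I}) and the inequality of arithmetic and geometric means,
\begin{equation}
-\frac{d}{dz}\left(V\sqrt{\mathcal I}\right)
=\frac{\mu D}{4}\sqrt{\mathcal I}\left[\frac{1-u}{\sqrt w}+u\sqrt w\right]
\geq\frac{\mu D}{2}\sqrt{u(1-u)\mathcal I},\label{eq:AMGM}
\end{equation}
with equality when $u=1/(1+w)$. We integrate over $z$ and use
$\mathcal I(0)<1$. For every coupling field, every time and all detunings, the
result is
\begin{equation}
|E(1,t)-1|\leq X\equiv\sqrt{\frac{\Gamma'}{\gamma}}\;\frac{w_0-1}{2\sqrt{w_0}},
\qquad w_0=w(0).\label{eq:X}
\end{equation}

Only Eqs.~(\ref{eq:E}) and (\ref{eq:balance}) were used. The bound therefore also
holds with arbitrary time-dependent Stark or Zeeman shifts. It holds with
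inhomogeneous broadening too, if $D$ is the depth that the sample would have with
every atom on resonance. In that case one includes the average over frequency
classes in $n$ and in $\langle\,\cdot\,\rangle$, and each step is unchanged.

\subsection{\label{Optimal}Optimal switching sequence}

Let $\gamma\leq\Gamma/2$, and first take both fields resonant. Apply the graded
holding field
\begin{equation}
\Omega_h(z)=2\sqrt{\gamma\left[\Gamma'w(z)-\gamma\right]},\label{eq:hold}
\end{equation}
which is real because $w\geq1$. The steady state of Eqs.~(\ref{eq:MB}) is
\begin{equation}
E=\sqrt{\frac{w}{w_0}},\qquad P=\frac{\mu E}{1+w},\qquad
S=\frac{\Omega_hP}{2\gamma},\qquad n=\frac{\Gamma'w}{\gamma}P^2.\label{eq:steady}
\end{equation}
It satisfies
\begin{equation}
\frac D2\int_0^1\sqrt n\,dz=-\frac12\sqrt{\frac{\Gamma'}{\gamma w_0}}
\int_0^1\frac{dw}{dz}\,dz=X.\label{eq:stored}
\end{equation}
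It remains to turn $\psi$ so that $P=-\sqrt n$ everywhere at the same instant.

Write the steady state as $\psi_h=\sqrt n\,(\cos\beta,\sin\beta)$, where
$\cos\beta=\sqrt{\gamma/(\Gamma'w)}$. At $t=0$ step the coupling field to
\begin{equation}
\Omega_s(z)=2\,[\pi-\beta(z)]/t_s .\label{eq:step}
\end{equation}
If the coupling terms in Eqs.~(\ref{eq:MB}) acted alone, the angle of $\psi$
would increase at the rate $\Omega_s/2$. At $t=t_s$ we would have $P=-\sqrt n$,
and hence $E(1,t_s)=1+X$.

The other terms give a correction that is easy to bound. Along the pure rotation
they are $(-\Gamma P+\Gamma E,\,-\gamma S)$, with
$E=1-\frac12D\int_0^zP\,dz'$. Their norm is at most
$\Gamma[(1+D/2)\|\psi_h\|+1]$. The difference between the true solution and the
pure rotation obeys the zero-input equations with these terms as a source. By
Eq.~(\ref{eq:energy}) the zero-input evolution does not increase the norm. At
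$t_s$ the difference therefore has norm at most
$\Gamma t_s[(1+D/2)\|\psi_h\|+1]$. In Eq.~(\ref{eq:steady}), $\sqrt n$ is
proportional to $w/(1+w)$ and varies by less than a factor of two. Hence
$\frac12D\|\psi_h\|\leq2X$, and
\begin{equation}
|E(1,t_s)-1-X|\leq\Gamma t_s\left[(2+D)X+D/2\right].\label{eq:error}
\end{equation}
This vanishes as $t_s\to0$.

A detuned probe reaches the same value. Put $k(z)=\Gamma'w-\gamma$, and choose
the local frequency and strength of the holding field so that
\[
\Delta_{21}=\gamma\Delta_2/k,\qquad|\Omega_1|^2=4\gamma(k^2+\Delta_2^2)/k .
\]
Then $|\Omega_1|^2/[4(\gamma+i\Delta_{21})]=k-i\Delta_2$, so the light shift
cancels the detuning. The steady values of $E$, $P$ and $n$ are again those of
Eq.~(\ref{eq:steady}). (If $\gamma=\Gamma/2$, then $k(1)=0$; one adds a positive
constant to $k$ and lets it tend to zero.) The strong field is given the local
phase that makes $\Omega_1S$ positive at $t=0$. The detuning adds only
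$2|\Delta_2|t_sX$ to the right side of Eq.~(\ref{eq:error}).

Together with Eq.~(\ref{eq:X}), this proves our main result. For
$0<\gamma\leq\Gamma/2$, any optical depth and any probe detuning,
\begin{equation}
G=\left[1+\sqrt{\frac{\Gamma-\gamma}{\gamma}}\;\frac{w_0-1}{2\sqrt{w_0}}\right]^2,
\qquad w_0+\ln w_0=1+\frac{\Gamma D}{\Gamma-\gamma}.\label{eq:main}
\end{equation}
In terms of the Lambert function, $w_0=W(e^{1+\mu D})$.

\subsection{\label{Uniform}Uniform coupling beam and Doppler broadening}

A co-propagating coupling beam gives a field $\Omega_1(t)$ that does not depend
on $z$. The sequence above becomes uniform if $w(z)$ is replaced by a constant
$\bar w\geq1$ in $\Omega_h$ and $\beta$. The steady field is then
$E=e^{-\alpha z}$, with $\alpha=\mu D/[2(1+\bar w)]$. For a fast step the peak
amplitude tends to $1+X_s$, where
\begin{equation}
X_s=\sqrt{\Gamma'\bar w/\gamma}\,\left(1-e^{-\alpha}\right).\label{eq:Xs}
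\end{equation}
We show in the Appendix that, for all $D$ and all $\gamma\leq\Gamma/2$,
\begin{equation}
X_s>0.9\,X\qquad\text{when}\qquad\bar w=1+\tfrac25(w_0-1).\label{eq:ninety}
\end{equation}

The best uniform waveform can be located more precisely, by an argument that also
covers Doppler broadening. Write Eqs.~(\ref{eq:P}) and (\ref{eq:E}) as
\[
\partial_tP=-\mathcal KP-\tfrac12\Omega_1S+\Gamma\mathbf 1,\qquad
\mathcal KP=(\Gamma+i\Delta_2)P+\tfrac12\Gamma D\int_0^zP\,dz',
\]
where $\mathbf 1$ is the constant function. Let $(\,\cdot\,,\cdot\,)$ be the
scalar product on $0\leq z\leq1$. In a vapor $\Delta_2$ depends on velocity, and
both the integral and the scalar product include a velocity average. We neglect
the two-photon Doppler shift and absorb $\Delta_{21}$ into the phase of
$\Omega_1$. The velocity distribution may be cut off so that $\mathcal K$ is
bounded. Over a fixed time interval the effect of the discarded atoms vanishes
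with their weight, uniformly in $\Omega_1$, since Eqs.~(\ref{eq:E}) and
(\ref{eq:balance}) bound $n$ independently of $\Omega_1$ and the detunings.

The impulse response of the medium {\em without} coupling field is
\[
h(\tau)=\tfrac12\Gamma D\,(\mathbf 1,e^{-\mathcal K\tau}\mathbf 1).
\]
Since $\mathrm{Re}(P,\mathcal KP)\geq\Gamma(P,P)$, we have
$\|e^{-\mathcal K\tau}\|\leq e^{-\Gamma\tau}$. The integrals
\[
N_\lambda=\int_0^\infty e^{2\lambda\tau}|h(\tau)|^2d\tau
\]
therefore converge for $\lambda<\Gamma$.

For an upper bound we adapt the observation of Gorshkov {\it et al.}
\cite{Gorshkov} that the efficiency of complete retrieval does not depend on a
uniform control field. Fix $t$. Let $y_P(s,\tau)$ be the value of
$\frac12\Gamma D(\mathbf 1,P(t))$ for the zero-input solution that starts at time
$s$ from $\psi=(e^{-\mathcal K\tau}\mathbf 1,0)$. Define $y_S(s,\tau)$ in the
same way from $\psi=(0,e^{-\mathcal K\tau}\mathbf 1)$. By superposition,
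$E(1,t)=1-\int_{t_0}^ty_P(s,0)\,ds$. Because $\Omega_1$ is the same for all
atoms,
\[
-\partial_sy_P=\partial_\tau y_P+\tfrac12\Omega_1^*y_S,\qquad
-\partial_sy_S=-\gamma y_S-\tfrac12\Omega_1y_P,
\]
with $y_P=h$ and $y_S=0$ at $s=t$. Let
$Y(s)=\int_0^\infty e^{2\gamma\tau}(|y_P|^2+|y_S|^2)\,d\tau$. The coupling terms
cancel in its derivative, and an integration by parts gives
$dY/ds=2\gamma Y+|y_P(s,0)|^2$. Thus
\[
\int_{t_0}^te^{2\gamma(t-s)}|y_P(s,0)|^2ds\leq Y(t)=N_\gamma .
\]
The Cauchy-Schwarz inequality now gives $|E(1,t)-1|^2\leq N_\gamma/2\gamma$.

Pulse trains giving a lower bound are constructed in the Appendix. Writing the
supremum of the transmission over uniform waveforms as $(1+X_u)^2$, we obtain
\begin{equation}
\frac{N_0}{2\gamma}\leq X_u^2\leq\frac{N_\gamma}{2\gamma}.\label{eq:sandwich}
\end{equation}
The same construction shows that the upper bound is exact whenever
\begin{equation}
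e^{2\gamma\tau}|h(\tau)|^2\geq2\gamma\int_\tau^\infty e^{2\gamma s}|h(s)|^2ds
\qquad\text{for all }\tau\geq0.\label{eq:cond}
\end{equation}

For cold atoms, summing the exponential series gives
$h=\kappa e^{-(\Gamma+i\Delta_2)\tau}J_1(2\sqrt{\kappa\tau})/\sqrt{\kappa\tau}$,
with $\kappa=\Gamma D/2$. Then $N_\lambda=\kappa\,\eta(\kappa/(\Gamma-\lambda))$,
where
\[
\eta(d)=2\int_0^\infty e^{-x^2/2d}J_1^2(x)\frac{dx}{x}
=1-e^{-d}\left[I_0(d)+I_1(d)\right].
\]
The two expressions agree because both vanish at $d=0$ and both have derivative
$e^{-d}I_1(d)/d$. For the first this follows from Weber's integral
$\int_0^\infty xe^{-x^2/2d}J_1^2(x)\,dx=d\,e^{-d}I_1(d)$ \cite{Watson}. The
function $\eta$ is the retrieval efficiency of a flat spin wave
\cite{Gorshkov}. Hence
\begin{equation}
\frac{\Gamma D}{4\gamma}\,\eta(D/2)\leq X_u^2\leq
\frac{\Gamma D}{4\gamma}\,\eta(\mu D/2).\label{eq:Bessel}
\end{equation}
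The derivative $\eta'(d)=\pi^{-1}\int_{-1}^1\sqrt{1-x^2}\,e^{-d(1-x)}dx$ is
decreasing, so the two bounds differ by at most the factor $\mu$. They fix $X_u$
to a relative accuracy $\sqrt\mu-1\approx\gamma/2\Gamma$ at every optical depth.

For a thin vapor with a Gaussian distribution of Doppler shifts of standard
deviation $\sigma$, we drop the integral term in $\mathcal K$ and have
$|h|=\kappa e^{-\Gamma\tau-\sigma^2\tau^2/2}$. Condition (\ref{eq:cond}) reads
$2\gamma\int_0^\infty e^{-2\Gamma's-\sigma^2s^2-2\sigma^2\tau s}ds\leq1$, which
holds for all $\tau\geq0$ if $\gamma\leq\Gamma/2$. For such $\gamma$ the exact
optimum, in units of the absorption at the center of the broadened line, is
\begin{equation}
T_{\max}-1=
\frac{\left[(2\gamma)^{-1}\int_0^\infty e^{-2\Gamma'\tau-\sigma^2\tau^2}d\tau\right]^{1/2}}
{\int_0^\infty e^{-\Gamma\tau-\sigma^2\tau^2/2}\,d\tau}.\label{eq:Doppler}
\end{equation}
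This equals $R$ for $\sigma=0$, and is asymptotic to
$[\sigma/(2\sqrt\pi\,\gamma)]^{1/2}$ for $\sigma\gg\Gamma$.

\section{\label{Requirements}Experimental requirements}

The holding field must act for several times $\gamma^{-1}$. The probe pumps atoms
out of $|b\rangle$ at a rate of order $\Omega_2^2/\Gamma$ or less, so the
first-order treatment requires $\Omega_2^2\ll\gamma\Gamma$. This agrees with
Eq.~(\ref{eq:nbound}), which gives
$|\rho_{ba}|^2+|\rho_{bc}|^2\leq\Omega_2^2/(16\gamma\Gamma')$. The growth of $G$
as $\gamma\to0$ is therefore available only to a correspondingly weaker probe.

The step must be fast and strong. Since $\Omega_s\leq2\pi/t_s$,
Eq.~(\ref{eq:error}) shows that $\Omega_m\gg2\pi(2+D)\Gamma$ is enough to come
close to Eq.~(\ref{eq:main}) on resonance, however small $\gamma$ is. In a thin
sample much less is needed. For $\gamma\ll\Gamma$, Eqs.~(\ref{eq:Pr}) and
(\ref{eq:Tfinite}) reduce to
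\begin{equation}
T_{\max}-1\approx R\,\exp\left[-\frac{\Gamma}{f}\arctan\frac{f}{\Gamma}\right].
\label{eq:practical}
\end{equation}
With $\Omega_m=45$~MHz and $\Gamma=5.5$~MHz, as in Ref.~\cite{Greentree}, the
exponential factor is $0.84$. The pulse trains that reach
Eq.~(\ref{eq:Doppler}) are more demanding, since they need Rabi frequencies well
above the Doppler width.

The graded profile of Eq.~(\ref{eq:hold}) would require a shaped beam crossing a
sample of nearly stationary atoms. By Eq.~(\ref{eq:ninety}), little is lost by
using a uniform beam instead. It then suffices to bias the switch so that it
passes a small, controlled field in its off state.

\section{\label{Results}Results and discussion}

We first compare Eq.~(\ref{eq:Tthin}) with the two transients solved in
Ref.~\cite{Greentree}. Resonant turn-on is Eq.~(\ref{eq:Pr}) with $P_h=1$ and
$S_h=0$. Its highest peak occurs at $t=2\pi/f$ and is
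\begin{equation}
T_{\rm on}=(1-P_\infty)\left[1+e^{-\pi(\Gamma+\gamma)/f}\right]<2.\label{eq:Ton}
\end{equation}
For turn-off, Eq.~(\ref{eq:balance}) shows that every steady state has
$|P|^2\leq\mathrm{Re}P$, and so lies in the disc $|P-\frac12|\leq\frac12$. After
the switch, $P(t)-P(\infty)=[P(0)-P(\infty)]e^{-(\Gamma+i\Delta_2)t}$, which has
modulus at most one. Thus $T\leq2$ for all detunings and Rabi frequencies. By
contrast, the optimum $1+R$ exceeds two whenever $\gamma<\Gamma/2$, and it grows
as $\frac12\sqrt{\Gamma/\gamma}$.

Reference~\cite{Greentree} used $\gamma=0.6\Gamma$. The optimal holding field is
then zero, and Eq.~(\ref{eq:Tfinite}) coincides with Eq.~(\ref{eq:Ton}). For an
ideal $\Lambda$ system with the rates quoted above and a resonant probe, no
waveform of the same peak power exceeds $T=1.49$. The measured value was $1.35$,
although the comparison is only indicative because our model omits uncoupled
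absorption and initial population in $|a\rangle$. With $\gamma=10^{-3}\Gamma$ and
the same peak power, Eq.~(\ref{eq:practical}) gives $T\approx14$.

\begin{table}[tb]
\caption{\label{Tab}Peak intensity transmission for $\gamma=10^{-3}\Gamma$. The
optimum $G$ is evaluated from Eq.~(\ref{eq:main}), and the value for a uniform
step from Eqs.~(\ref{eq:Xs}) and (\ref{eq:ninety}). The first row corresponds to
the $15\%$ absorption of Ref.~\cite{Greentree}.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$D$&$w_0$&$G$&$(1+X_s)^2$\\ \hline
0.16&1.082&5.0&5.0\\
1&1.558&65&65\\
10&8.83&$1.8\times10^3$&$1.7\times10^3$\\
100&96.5&$2.4\times10^4$&$2.0\times10^4$
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{Tab} shows the effect of optical depth. For small $D$ we have
$w_0\approx1+\mu D/2$ and $G\approx1+DR$, in agreement with
Eq.~(\ref{eq:Tthin}). For large $D$ we have $w_0\sim\mu D$ and
\[
G\sim\frac{\Gamma D}{4\gamma}.
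\]
The peak thus grows linearly with $D$. This rules out the exponential growth that
one would infer by inserting the thin-sample gain in Beer's law, a procedure
criticized in Ref.~\cite{MacRae}. It also shows that the gains of order unity
found there reflect the waveform used and are not a limit set by propagation.
Likewise, Eq.~(\ref{eq:Doppler}) shows that Doppler broadening does not prevent a
gain much larger than the absorption, given sufficient coupling power.

The optimal medium is not transparent before the step. By Eq.~(\ref{eq:steady})
its intensity transmission is $1/w_0$, which is small in a thick sample. The
holding field is chosen to build up two-photon coherence, and good transparency
would let most of the probe escape without doing so.

Finally, the gain only redistributes probe energy in time.
Equations~(\ref{eq:nint}) and (\ref{eq:I}) give
$(D/2\Gamma)\|\psi\|^2<1/2\gamma$. By Eq.~(\ref{eq:energy}) the excess
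transmission over any time interval then obeys
$\int(|E(1,t)|^2-1)\,dt<1/2\gamma$. A high peak is necessarily short.

\section{\label{Conclusions}Conclusions}

We have found the largest transient gain of a weak continuous probe in a
$\Lambda$ medium, over all coupling-field waveforms. For $\gamma\leq\Gamma/2$ it
is given by Eq.~(\ref{eq:main}) at every optical depth and probe detuning. No
sequence of pulses, phase jumps or chirps improves on a weak holding field
followed by one strong step. For a resonant probe, a uniform version of this
sequence gives more than $90\%$ of the optimal emitted amplitude. In a thin sample
we have also found the exact optimum with a limited Rabi frequency, and with
Doppler broadening.

Some cases remain open. In a thick sample Eq.~(\ref{eq:X}) is still an upper bound
when $\Gamma/2<\gamma<\Gamma$, when the Rabi frequency is limited, or when the
line is Doppler broadened, but we have not found the exact optimum there. Probe
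saturation and initial population in $|a\rangle$ lie outside the present
treatment.

\appendix*
\section{Lower bounds for a uniform coupling beam}

We first prove Eq.~(\ref{eq:ninety}). Put $\nu=w_0-1$. From
$\ln(1+\nu)\geq2\nu/(2+\nu)$ we have $\mu D\geq\nu(\nu+4)/(\nu+2)$, and so
\[
\alpha\geq\alpha_0\equiv\frac54\,\frac{\nu(\nu+4)}{(\nu+2)(\nu+5)},
\qquad\alpha_0<\frac54 .
\]
Let $L=\nu/(1-e^{-\alpha})$, so that $X_s/X=2\sqrt{(1+\nu)(1+0.4\nu)}/L$. The
inequality $\coth x\leq1/x+x/3$ gives
\[
L\leq\nu\left(\frac1{\alpha_0}+\frac12+\frac{\alpha_0}{12}\right)
\leq\frac45\left(\nu+3-\frac{2}{\nu+4}\right)+\frac{29}{48}\,\nu .
\]
Hence $0.9L\leq1.264\nu+2.16-q$, where $q=1.44/(\nu+4)\leq0.36$. Since
$q(2.528\nu+4.32-q)\geq0.99\,q(\nu+4)=1.4256$, squaring gives
\[
(0.9L)^2\leq1.6\nu^2+5.5\nu+3.24<4(1+\nu)(1+0.4\nu),
\]
as required.

We now prove the lower bound in Eq.~(\ref{eq:sandwich}). The idea is to make the
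atoms behave as two-level atoms with an adjustable dipole moment. Such a medium,
and the effective time that describes it, appear in the controllable-dipole memory
of Heshami {\it et al.} \cite{Heshami}.

Short coupling pulses of chosen area and phase can apply any $SU(2)$ matrix to
$\psi$, with at most three pulses per matrix. The error vanishes with the pulse
length by the argument leading to Eq.~(\ref{eq:error}). For complex $\epsilon$
with $|\epsilon|\leq1$, put $\zeta=\sqrt{1-|\epsilon|^2}$ and
\[
U_\pm=\begin{pmatrix}\epsilon&\mp\zeta\\ \pm\zeta&\epsilon^*\end{pmatrix}.
\]
Divide time into short equal intervals, and write $\psi=U_\pm(Q,Q_\perp)^{\rm T}$
with the sign alternating from one interval to the next. At each boundary apply
the pulses $U_{\rm new}U_{\rm old}^{-1}$, so that $Q$ and $Q_\perp$ are
continuous. Between pulses the coupling field is off, and
\[
\partial_tQ=-\left(|\epsilon|^2\mathcal K+\zeta^2\gamma\right)Q
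\pm\epsilon^*\zeta(\mathcal K-\gamma)Q_\perp+\epsilon^*\Gamma\mathbf 1 .
\]
The Lie product formula, $(e^{M_1/j}e^{M_2/j})^j\to e^{M_1+M_2}$ as $j\to\infty$
for bounded operators, shows that the alternating term drops out as the intervals
shrink. (The source is included by appending a constant component to the state.)
This holds for piecewise constant $\epsilon$ on a finite time interval. It extends
to piecewise continuous $\epsilon$ by approximation, and to the infinite past
because the response decays at least at the rate $\gamma$.

A final pulse sets $P=-Q$. Let $r$ be the time remaining before this pulse, and
let $\tau(r)=\int_0^r|\epsilon|^2dr'$. Solving for $Q$ shows that $E(1,t)-1$ can
be brought arbitrarily close to
\[
\mathcal J=\int_0^\infty\epsilon^*(r)\,h(\tau(r))\,e^{-\gamma[r-\tau(r)]}\,dr .
\]
Choose a continuously differentiable, nondecreasing function $\theta(\tau)$ with
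$\theta(0)=0$. Set $r=\tau+\theta(\tau)$, which means
$|\epsilon|^2=1/(1+\theta')\leq1$, and give $\epsilon$ the phase of $h$. Then
\begin{equation}
\mathcal J=\int_0^\infty|h(\tau)|\sqrt{1+\theta'(\tau)}\;e^{-\gamma\theta(\tau)}d\tau .
\label{eq:J}
\end{equation}

Take first $e^{-2\gamma\theta}=N_0^{-1}\int_\tau^\infty|h|^2ds$. The integral is
positive for all $\tau$, since $h$ is analytic and $h(0)\neq0$. Then
$\theta'e^{-2\gamma\theta}=|h|^2/(2\gamma N_0)$. Replacing $1+\theta'$ by
$\theta'$ in Eq.~(\ref{eq:J}) gives $\mathcal J\geq\sqrt{N_0/2\gamma}$, which is
the lower bound.

If Eq.~(\ref{eq:cond}) holds, take instead
$e^{-2\gamma(\tau+\theta)}=N_\gamma^{-1}\int_\tau^\infty e^{2\gamma s}|h|^2ds$.
Condition (\ref{eq:cond}) is exactly the requirement $\theta'\geq0$. Now
$(1+\theta')e^{-2\gamma\theta}=e^{4\gamma\tau}|h|^2/(2\gamma N_\gamma)$, and
Eq.~(\ref{eq:J}) gives $\mathcal J=\sqrt{N_\gamma/2\gamma}$. This equals the upper
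bound.

\begin{thebibliography}{99}

\bibitem{Fleischhauer} M. Fleischhauer and M. D. Lukin, Phys. Rev. Lett.
{\bf 84}, 5094 (2000).

\bibitem{Liu} C. Liu, Z. Dutton, C. H. Behroozi, and L. V. Hau, Nature
{\bf 409}, 490 (2001).

\bibitem{LiXiao} Y.-Q. Li and M. Xiao, Opt. Lett. {\bf 20}, 1489 (1995).

\bibitem{Zhu} Y. Zhu, Phys. Rev. A {\bf 55}, 4568 (1997).

\bibitem{Greentree} A. D. Greentree, T. B. Smith, S. R. de Echaniz,
A. V. Durrant, J. P. Marangos, D. M. Segal, and J. A. Vaccaro, Phys. Rev. A
{\bf 65}, 053802 (2002); arXiv:quant-ph/0109090.

\bibitem{Coleman} Z. C. Coleman and L. D. Carr, arXiv:1812.04824.

\bibitem{MacRae} A. MacRae and C. Kupchak, arXiv:2509.21752.

\bibitem{Fry} E. S. Fry {\it et al.}, Phys. Rev. Lett. {\bf 70}, 3235 (1993).

\bibitem{Echaniz} S. R. de Echaniz {\it et al.}, Phys. Rev. A {\bf 64}, 055801
(2001).

\bibitem{Kwong} C. C. Kwong {\it et al.}, Phys. Rev. Lett. {\bf 113}, 223601
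(2014); arXiv:1405.5413.

\bibitem{Jeong} H. Jeong and S. Du, Opt. Lett. {\bf 35}, 124 (2010).

\bibitem{Shakhmuratov} R. N. Shakhmuratov, A. A. Kalachev, and J. Odeurs,
arXiv:quant-ph/0703250.

\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and
A. S. S{\o}rensen, Phys. Rev. A {\bf 76}, 033805 (2007); arXiv:quant-ph/0612083.

\bibitem{Rastogi} A. Rastogi, E. Saglamyurek, T. Hrushevskyi, and
L. J. LeBlanc, arXiv:2112.09261.

\bibitem{GorshkovIV} A. V. Gorshkov, T. Calarco, M. D. Lukin, and
A. S. S{\o}rensen, Phys. Rev. A {\bf 77}, 043806 (2008); arXiv:0710.2698.

\bibitem{Asenjo} A. Asenjo-Garcia, M. Moreno-Cardoner, A. Albrecht,
H. J. Kimble, and D. E. Chang, Phys. Rev. X {\bf 7}, 031024 (2017).

\bibitem{Khaneja} N. Khaneja, T. Reiss, B. Luy, and S. J. Glaser, J. Magn.
Reson. {\bf 162}, 311 (2003).

\bibitem{Watson} G. N. Watson, {\it A Treatise on the Theory of Bessel
Functions}, 2nd ed. (Cambridge University Press, 1944), Sec.~13.31.

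\bibitem{Heshami} K. Heshami {\it et al.}, Phys. Rev. A {\bf 86}, 013813 (2012);
arXiv:1106.3513.

\end{thebibliography}

\end{document}
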